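# Next-to-leading order analysis of the vertexes $B_Q^*B_QV$ and the radiative decays $\Sigma_Q^*\to\Sigma_Q\gamma$, $\Xi_Q^*\to\Xi'_Q\gamma$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate the $O(\alpha_s)$ corrections to the light-cone QCD sum rules for the magnetic couplings of the heavy sextet baryons to the light vector mesons and to the photon, in the heavy quark limit. The corrections are obtained in closed form. They roughly double the leading terms, but largely cancel against the correction to the pole residues. We then predict ten radiative widths without assuming vector meson dominance.

## 1 Introduction

In a ground state sextet baryon, a heavy quark $Q$ is bound to light degrees of freedom with spin $j=1$. The resulting $\frac32^+$ state $B_Q^*$ and $\frac12^+$ state $B_Q$ are split by less than the pion mass, so the transition between them is electromagnetic and measures the magnetic moment of the light system. The analogous couplings to $V=\rho,\omega,\phi$ enter the forces between heavy baryons.

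In Ref. [1], Wang calculates the vertexes $B_Q^*B_QV$ with the light-cone QCD sum rules. He converts them into radiative widths by vector meson dominance, neglecting emission from the heavy quark. In Refs. [2,3], Zhu and Dai, and Aliev et al., use the photon distribution amplitudes instead. In Ref. [4], Huang, Chen and Zhu obtain the vector meson couplings in the heavy quark limit. Further sum rules are given in Refs. [5,6], and quark model and chiral calculations in Ref. [7].

All of these sum rules are of leading order (LO) in $\alpha_s$. This is a serious limitation. A coupling is a ratio of two correlation functions, and Groote, Körner and Yakovlev found that the denominator receives a correction of about 100% [8]. A cancellation against the numerator was anticipated in Ref. [2], but to our knowledge the numerator has not been calculated. Next-to-leading order (NLO) results for such couplings exist for the heavy mesons [9,10].

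Here we calculate the numerator for the baryons. For the photon we obtain the complete $O(\alpha_s)$ correction to the leading term, a three-loop contribution in momentum space. For the vector mesons we obtain the correction to the leading term generated by an arbitrary symmetric twist-two distribution amplitude.

The methods have the following sources. The reduction of baryon diagrams to two-line subdiagrams is familiar from vacuum correlation functions [8,11]. The coordinate space technique is that of Ref. [12]. Twist-three corrections have been treated in the Wandzura–Wilczek approximation for other processes [13], and conformal symmetry has been used before to determine two-loop current correlators [14].

We give the sum rules in Sect. 2, evaluate them in Sect. 3 and conclude in Sect. 4. The loop calculations and their checks are in Appendices A–C.

## 2 The vertexes $B_Q^*B_QV$ and $B_Q^*B_Q\gamma$ with light-cone QCD sum rules

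We label the light quark that couples to the external particle by 1 and the spectator by 2. For $m_Q\to\infty$, the magnetic interaction of quark 1 with a meson field $\mathbf V$ of flavor $\bar q_1q_1$, or with a magnetic field $\mathbf B$, is

$$H_{\rm int}=-\,\mathbf j\cdot\left(\lambda_V\,\nabla\times\mathbf V+e\,e_1\lambda_\gamma\,\mathbf B\right).\tag{1}$$

Between $B_Q^*$ and $B_Q$ with spin projection $\frac12$, the matrix element of $j_z$ has modulus $\sqrt2/3$. The vertex $g_1\bar U(q_\mu\hat\eta-\eta_\mu\hat q)\gamma_5U^\mu$ of Ref. [1] gives $\sqrt{2/3}\,g_1$ for the same transition. Here $q$ and $\eta$ are the momentum and polarization of the external particle, and $\hat q=\gamma\cdot q$. If $n$ light quarks contribute equally, then

$$|g_1|=n\lambda_V/\sqrt3 .\tag{2}$$

The couplings $g_2$ and $g_3$ do not affect the widths at leading order in $1/m_Q$, and we do not consider them.

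We work in Euclidean space with the static limit of the currents of Ref. [1],

$$J_i=\epsilon^{abc}\left(q_1^{aT}C\gamma_iq_2^b\right)Q^c,\qquad \Pi_{ij}^X=\langle0|J_j(x_2)\bar J_i(x_1)|X\rangle .\tag{3}$$

The heavy quark propagator is a straight Wilson line, and $i,j$ are orthogonal to $x=x_1-x_2$. We use the notation

$$\tau=|x|,\quad \bar u=1-u,\quad \xi=2u-1,\quad \ell=\ln\frac u{\bar u},\quad E_u=e^{iq\cdot(ux_2+\bar ux_1)},$$

$$a=\frac{\alpha_s}{4\pi},\qquad L=\ln\frac{\mu^2\tau^2e^{2\gamma_E}}4,\qquad F_{ij}=q_i\eta_j-q_j\eta_i .$$

The invariant functions for the vacuum and for $X=V,\gamma$ are defined by

$$\Pi^0_{ij}=\delta_{ij}P(\tau),\qquad \tfrac12\left(\Pi^X_{ij}-\Pi^X_{ji}\right)=-\tau F_{ij}\int_0^1du\,E_u\,M_X(u,\tau),\tag{4}$$

where the factor $ee_1$ is removed for the photon. The function $M_X$ is the usual double Borel transform, with parameters $1/(u\tau)$ and $1/(\bar u\tau)$. A ground state with binding energy $\bar\Lambda$ contributes $Ze^{-\bar\Lambda\tau}$ to $P$ and, by Eq. (1), $\lambda_XZe^{-\bar\Lambda\tau}$ to $M_X$. After continuum subtraction the sum rule is

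$$\lambda_X=M_X(\tfrac12,\tau)/P(\tau).\tag{5}$$

At tree level $\Pi_{ij}={\rm Tr}[\gamma_iS(x)\gamma_j\Phi]$, where $S$ is the massless propagator and $\Phi=\langle0|q_1(x_2)\bar q_1(x_1)|X\rangle$ is summed over colors. This gives

$$P=\frac3{\pi^4\tau^6},\qquad M_V=\frac{f_Vm_V\,g(u)}{8\pi^2\tau^3},\qquad M_\gamma=\frac3{4\pi^4\tau^5},\tag{6}$$

with $g=g_\perp^{(a)}$ the twist-three distribution amplitude [15].

Now we add one gluon. An exchange between two different quark lines has the attractive color factor $C_B=\frac23$. A gluon with both ends on one line has $C_F=2C_B$; this includes a gluon joining the two external legs of line 1, which form a color singlet. Each line belongs to two pairs, so the relative correction is

$$\delta=C_B\left(\delta_{1Q}+\delta_{12}+\delta_{2Q}\right).\tag{7}$$

Each term is the gauge invariant correction to a two-line correlation function with unit color factor. In $\delta_{12}$, charge conjugation of the spectator turns the diquark vertexes into conserved vector currents.

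The last term does not depend on $X$. The static heavy-light spectral density is proportional to $\omega^2[1+aC_F(17+\frac{4\pi^2}3+6\ln\frac\mu{2\omega})]$ [16], and its Laplace transform gives, in the $\overline{\rm MS}$ scheme,

$$\delta_{2Q}=a\left(3L+8+\frac{4\pi^2}3\right).\tag{8}$$

In the vacuum $\delta_{1Q}=\delta_{2Q}$, and $\delta_{12}=3a$ is the familiar correction to the vector correlator. Hence

$$P=\frac3{\pi^4\tau^6}\left[1+\frac{\alpha_s}{6\pi}\left(6L+19+\frac{8\pi^2}3\right)\right].\tag{9}$$

The corresponding correction to the spectral density is $a[8\ln\frac\mu{2\omega}+\frac8{45}(174+10\pi^2)]$. This is the three-loop result of Ref. [8], which checks Eq. (7).

The two new results follow. For the photon, Appendix B gives

$$\boxed{M_\gamma=\frac3{4\pi^4\tau^5}\left\{1+\frac{\alpha_s}{6\pi}\left[6L+16+\frac{8\pi^2}3+2\xi\ell-(u^2+\bar u^2)(\pi^2+\ell^2)\right]\right\}}\tag{10}$$

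At $u=\frac12$ the square bracket equals $6L+16+\frac{13\pi^2}6$.

For the mesons, Appendix A gives

$$\boxed{M_V=\frac{f_Vm_V}{8\pi^2\tau^3}\left\{1+\frac{\alpha_s}{6\pi}\left[(6-2\mathcal H)L+8+\frac{4\pi^2}3-3U-6W+12K+R-4KY\right]\right\}g}\tag{11}$$

Here $g=2K\phi_\parallel$ is the Wandzura–Wilczek function built from the $\overline{\rm MS}$ twist-two amplitude $\phi_\parallel$. To define the operators, we set $g=0$ outside $[0,1]$ and write

$$I_n=\int_u^1\frac{g(v)}{v^n}dv,\qquad \bar I_n=\int_0^u\frac{g(v)}{\bar v^n}dv,\qquad \Delta_\alpha g=g\!\left(\frac u{\bar\alpha}\right)+g\!\left(1-\frac{\bar u}{\bar\alpha}\right)-2g(u).$$

Then

$$\begin{aligned}
&Kg=uI_1+\bar u\bar I_1,\qquad Ng=uI_2+\bar u\bar I_2,\\
&U=\int_0^1d\alpha\,\frac{\bar\alpha}\alpha\Delta_\alpha,\qquad W=\int_0^1d\alpha\,\frac{\ln\alpha}\alpha\Delta_\alpha,\qquad \mathcal H=2(U+N+K)-1,\\
&Rg=\frac12\int_0^{\bar u}d\alpha\left(1+\frac{2\ln\alpha}{\bar\alpha}\right)\left[vg'(v)-g(v)\right]_{v=u/\bar\alpha}+(u\to\bar u),\\
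&Yg=\frac g{u\bar u}-\bar uI_2-u\bar I_2+\xi(I_1-\bar I_1).
\end{aligned}\tag{12}$$

The operator $\mathcal H$ is the usual evolution kernel, $d\phi_\parallel/d\ln\mu^2=aC_F\mathcal H\phi_\parallel$ [17]. For $\phi_\parallel=6u\bar u[1+a_2^\parallel C_2^{3/2}(\xi)]$, Eq. (11) becomes

$$M_V(\tfrac12,\tau)=\frac{3f_Vm_V}{16\pi^2\tau^3}\left\{1+\frac{\alpha_s}{6\pi}(6L+b_0)-\frac{a_2^\parallel}4\left[1+\frac{\alpha_s}{6\pi}\left(\frac{43}3L+b_2\right)\right]\right\},\tag{13}$$

$$b_0=8+\frac{7\pi^2}3-16\ln2+8\ln^22\approx23.78,$$

$$b_2=-\frac{1039}{12}+\frac{7\pi^2}3+\frac{392}3\ln2-32\ln^22\approx11.64 .$$

We keep the remaining terms at tree level, where they are known [2,4,18]. With $c_k=-\langle\bar q_kq_k\rangle$, and to first order in the light quark masses $m_{1,2}$,

$$\begin{aligned}
\Delta P&=\frac{c_1c_2}{12}e^{-m_0^2\tau^2/8}+\frac{m_1(2c_2-c_1)+m_2(2c_1-c_2)}{8\pi^2\tau^2},\\
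\Delta M_X&=\frac{2m_2t_X-(12\ln2-6)m_1f_X^\perp-\frac{35}8z_X}{8\pi^2\tau^3}+\frac{c_2t_X}{12\tau}e^{-m_0^2\tau^2/8}-\frac{\pi^2m_2c_2\tau^4}{24}M_X^{(0)} .
\end{aligned}\tag{14}$$

Here $M_X^{(0)}$ is Eq. (6) with $g=\frac32$. In the conventions of Refs. [15,19],

$$t_V=f_V^\perp\phi_\perp(\tfrac12),\quad z_V=f_Vm_V\zeta_3^\parallel,\quad t_\gamma=\tfrac32f_\gamma^\perp-\frac{3m_1}{4\pi^2}L,\quad z_\gamma=-f_{3\gamma},$$

and $f_\gamma^\perp=|\chi\langle\bar q_1q_1\rangle|$. The logarithm in $t_\gamma$ comes from the chirality-flip part of the massive propagator in a magnetic field.

The $z_X$ and $m_1f_X^\perp$ terms follow on inserting the amplitudes of Ref. [15], with asymptotic $\phi_\perp$, into the combination found in Ref. [4],

$$g+\frac12\frac d{du}\int\mathcal D\alpha\int_0^1dv\,[\mathcal V+(1-2v)\mathcal A]\,\delta(u-\alpha_1-v\alpha_3).$$

The Gaussians in Eq. (14) are a model for the mixed condensate and twist-four corrections.

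We subtract the continuum where the mean of the two baryon energies exceeds $\omega_c$. With $y=\omega_c\tau$ and the harmonic numbers $H_m$, the rule is

$$\frac{\{1,\ L\}}{\tau^{n+1}}\ \to\ \frac{e^{-y}}{\tau^{n+1}}\sum_{m>n}\frac{y^m}{m!}\left\{1,\ 2\ln\frac\mu{2\omega_c}+2H_m\right\}.\tag{15}$$

In the term $c_2t_X/(12\tau)$ we subtract $e^{-y}$ from the Gaussian. Terms regular at $\tau=0$ need no subtraction.

## 3 Numerical result and discussion

To display the effect of the new terms, we keep the inputs of Ref. [1] at $\mu=1$ GeV:

- $c_{u,d}=(0.24\pm0.01\ {\rm GeV})^3$, $c_s=0.8c_u$, $m_0^2=0.8\ {\rm GeV}^2$ and $m_s=0.14$ GeV.
- For the $\rho$: $(m_V,f_V,f_V^\perp)=(0.7755,\,0.216,\,0.165)$ GeV and $(a_2^\parallel,a_2^\perp,\zeta_3^\parallel)=(0.15,\,0.14,\,0.030)$.
- For the $\phi$: $(1.0195,\,0.215,\,0.186)$ GeV and $(0.18,\,0.14,\,0.024)$.

The $\omega$ is treated like the $\rho$, and $\alpha_s=0.47$. For the photon we take $f_\gamma^\perp=45$ MeV for $u,d$ and 60 MeV for $s$, in the range of Refs. [19,20]. We take $f_{3\gamma}=-(2\pm2)\times10^{-3}\ {\rm GeV}^2$, which covers both the central value of Ref. [19] and the $\rho$-pole estimate $-f_\rho^2\zeta_3^\parallel$.

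The NLO mass sum rule [8] gives $\omega_c=1.3\pm0.1$ GeV for $\Sigma_Q$, and we use 1.4 GeV for $\Xi_Q'$. We choose $\tau=3.0\pm0.5\ {\rm GeV}^{-1}$, inside the window of that analysis. Table 1 follows by direct substitution in Eqs. (9), (10) and (13)–(15).

| Baryon | Function | Leading term, LO | Leading term, NLO | Eq. (14) | $\lambda$, LO | $\lambda$, NLO |
|---|---|---|---|---|---|---|
| $\Sigma_Q$ | $P$ | 0.843 | 2.20 | 0.648 | | |
| | $M_\gamma$ | 1.11 | 2.65 | 0.695 | 1.21 | $1.17\pm0.18$ |
| | $M_\rho$ | 8.47 | 16.55 | 2.13 | 7.1 | $6.6\pm1.7$ |
| $\Xi'_Q$ | $P$ | 1.043 | 2.70 | 0.819 | | |
| | $M_\gamma$ ($u,d$) | 1.30 | 3.07 | 1.03 | 1.25 | $1.16\pm0.17$ |
| | $M_\gamma$ ($s$) | 1.30 | 3.07 | $-0.01$ | 0.69 | $0.87\pm0.22$ |
| | $M_\rho$ | 8.96 | 17.4 | 2.96 | 6.4 | $5.8\pm1.5$ |
| | $M_\phi$ | 11.63 | 22.6 | 0.23 | 6.4 | $6.5\pm1.7$ |

Table 1: The sum rules at the central point. The units are $10^{-5}\,{\rm GeV}^6$ for $P$, $10^{-5}\,{\rm GeV}^5$ for $M_X$, and ${\rm GeV}^{-1}$ for $\lambda$.

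The corrections multiply the leading terms by 2.4 for the photon and by about 1.95 for the mesons, compared with 2.6 for $P$. The couplings of $\Sigma_Q$ change by only $-3\%$ and $-8\%$. This establishes, at order $\alpha_s$, the cancellation anticipated in Ref. [2]. It is less effective for the strange quark magnetic coupling, which rises by 25%. Combining the NLO residues with a LO numerator would underestimate the couplings by a factor of about two.

Table 2 shows the uncertainties for $\Sigma_Q$. We estimate the higher orders by giving each term of Eq. (14) the same correction factor as the leading term it accompanies. Re-expanding Eq. (5) in $\alpha_s$ gives smaller shifts, 3% for the photon and 8% for the $\rho$. We assign the same relative errors to $\Xi_Q'$, with an additional 20% for the strange quark photon coupling.

| Variation | $\lambda_\gamma$ | $\lambda_\rho$ |
|---|---|---|
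| $\omega_c$ | 5% | 13% |
| $\tau$ | 2% | 10% |
| Higher orders | 6% | 19% |
| $f_{3\gamma}$, or $a_2^\parallel$ and $\zeta_3^\parallel$ | 9% | 2% |
| Four-quark term of $M_X$, $\pm30\%$ | 9% | 5% |
| Quark condensate | 2% | 4% |
| Sum in quadrature | 15% | 26% |

Table 2: Estimated uncertainties in the heavy quark limit.

These estimates assume quark-hadron duality, and the ground state supplies only about a quarter of $P$. Twist-five meson terms are omitted, as in Refs. [1,4], and are not included in the errors.

From Eq. (2), the vertexes $\Sigma_Q^*\Sigma_Q\rho$ (for $uuQ$), $\Xi_Q^*\Xi_Q'\rho$ and $\Xi_Q^*\Xi_Q'\phi$ have

$$|g_1|=7.6\pm2.0,\qquad 3.3\pm0.9,\qquad 3.7\pm1.0\ \ {\rm GeV}^{-1}.\tag{16}$$

The LO values of Ref. [1] are 7.07, 3.54, 2.98 for charm and 5.05, 2.73, 2.25 for bottom, with errors of about $^{+40}_{-30}\%$.

Vector meson dominance would give $\lambda_\gamma=f_\rho\lambda_\rho/m_\rho=1.8\pm0.5\ {\rm GeV}^{-1}$, compared with the direct value $1.17\pm0.18\ {\rm GeV}^{-1}$. The direct sum rule needs no such assumption and is more stable, so we use it for the widths.

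The heavy quark adds the magnetic moment $ee_Q\mathbf s_Q/m_Q$. The total spin $\mathbf j+\mathbf s_Q$ does not connect $B_Q^*$ with $B_Q$, so $\mathbf s_Q$ can be replaced by $-\mathbf j$. The squared matrix element of $\mathbf j$, summed over final and averaged over initial spins, is $\frac13$. The magnetic dipole formula then gives

$$\Gamma=\frac{4\alpha}9k^3\mathcal M^2,\qquad \mathcal M=e_1\lambda_\gamma^{(1)}+e_2\lambda_\gamma^{(2)}-\frac{e_Q}{m_Q}.\tag{17}$$

We use the isospin averaged photon energies $k=64$, 66, 19.4 and 20.5 MeV for $\Sigma_c^*$, $\Xi_c^*$, $\Sigma_b^*$ and $\Xi_b^*$ [21], with $m_c=1.5\pm0.2$ GeV and $m_b=4.8$ GeV. The $1/m_Q$ corrections to $\lambda_\gamma$ are not calculated. We allow for them a relative error $0.3\,{\rm GeV}/m_Q$.

| Channel | $\mathcal M$ (GeV$^{-1}$) | $\Gamma$ (keV) | $\Gamma$ (keV), Ref. [1] |
|---|---|---|---|
| $\Sigma_c^{*++}\to\Sigma_c^{++}\gamma$ | $1.12\pm0.40$ | $1.1^{+0.9}_{-0.6}$ | $6.36^{+6.79}_{-3.31}$ |
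| $\Sigma_c^{*+}\to\Sigma_c^{+}\gamma$ | $-0.05\pm0.11$ | $\lesssim0.03$ | $0.40^{+0.43}_{-0.21}$ |
| $\Sigma_c^{*0}\to\Sigma_c^{0}\gamma$ | $-1.23\pm0.20$ | $1.3^{+0.5}_{-0.4}$ | $1.58^{+1.68}_{-0.82}$ |
| $\Xi_c^{*+}\to\Xi_c'^{+}\gamma$ | $0.04\pm0.15$ | $\lesssim0.04$ | $0.96^{+1.47}_{-0.67}$ |
| $\Xi_c^{*0}\to\Xi_c'^{0}\gamma$ | $-1.12\pm0.19$ | $1.2\pm0.4$ | $1.26^{+0.80}_{-0.46}$ |
| $\Sigma_b^{*+}\to\Sigma_b^{+}\gamma$ | $1.63\pm0.25$ | $0.063^{+0.021}_{-0.018}$ | $0.12^{+0.13}_{-0.06}$ |
| $\Sigma_b^{*0}\to\Sigma_b^{0}\gamma$ | $0.46\pm0.06$ | $0.0050^{+0.0015}_{-0.0013}$ | $0.0076^{+0.0079}_{-0.0040}$ |
| $\Sigma_b^{*-}\to\Sigma_b^{-}\gamma$ | $-0.71\pm0.13$ | $0.012^{+0.005}_{-0.004}$ | $0.030^{+0.032}_{-0.016}$ |
| $\Xi_b^{*0}\to\Xi_b'^{0}\gamma$ | $0.55\pm0.10$ | $0.009\pm0.003$ | $0.047^{+0.077}_{-0.036}$ |
| $\Xi_b^{*-}\to\Xi_b'^{-}\gamma$ | $-0.61\pm0.12$ | $0.010^{+0.005}_{-0.004}$ | $0.066^{+0.045}_{-0.027}$ |

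Table 3: The radiative widths.

The differences from Ref. [1] come from the direct photon coupling, the heavy quark moment and, for $\Xi_b^*$, the mass splitting measured since. The near cancellation in $\Sigma_c^{*+}$ and $\Xi_c^{*+}$ is familiar from the quark model [7].

## 4 Conclusion

We have extended the light-cone sum rules for the magnetic vertexes $B_Q^*B_QV$ and $B_Q^*B_Q\gamma$ to order $\alpha_s$. The main results are Eqs. (10) and (11). They allow the couplings and the pole residues to be treated at the same order, which removes an ambiguity of a factor of two in the amplitudes. For a light quark in $\Sigma_Q$ we find $\lambda_\gamma=1.17\pm0.18\ {\rm GeV}^{-1}$.

The calculation is restricted to the heavy quark limit, and the three-particle, condensate and quark mass terms remain at tree level. For the charm baryons, the $1/m_c$ corrections are now the largest estimated uncertainty.

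## Appendix

We use the Feynman gauge in $d=4-2\varepsilon$ dimensions and omit color factors. Let $G_n(x)$ be the Fourier transform of $(k^2)^{-n}$, so that $\partial_\mu G_{n+1}=-x_\mu G_n/(2n)$. The propagators are $D=G_1$ and $S=s(x)\hat x$, with $s=2(1-\varepsilon)D/x^2$. We define

$$\kappa=g_s^2G_2(x)=-a\left(\frac1\varepsilon+L+O(\varepsilon)\right),\qquad N_0=\frac{g_s^2(1-\varepsilon)\Gamma(\varepsilon)\Gamma^2(1-\varepsilon)}{(4\pi)^{d/2}\,\Gamma(2-2\varepsilon)},$$

which satisfy

$$N_0G_{1+\varepsilon}=-\kappa\,\frac{1-\varepsilon}{1-2\varepsilon}\,D.\tag{18}$$

The light quark self-energy multiplies $S(k)$ by $-N_0(k^2)^{-\varepsilon}$, and hence $S(x)$ by $\kappa$. The Wilson line self-energy is

$$-g_s^2x^2\int_0^1dz\,\bar z\,D(zx)=-\frac{2\kappa}{1-2\varepsilon}.$$

### Appendix A: The vector mesons

To twist-three accuracy we set $q^2=0$. The chiral-even matrix element is

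$$\Phi(x_1,x_2)=\frac{if_Vm_V}4\int_0^1du\,E_u\left[\hat\eta\,g_v+i(\eta\cdot x)\hat q\,h+\frac i4\,T\,g\right].\tag{19}$$

Here $T=q\wedge\eta\wedge x$ is the antisymmetrized product of $\hat q,\hat\eta,\hat x$. Only this structure contributes to Eq. (4) at tree level, through ${\rm Tr}[\gamma_i\hat x\gamma_jT]=4x^2F_{ij}$. Under the integral, $i(q\cdot x)f(u)$ can be replaced by $f'(u)$ if $f$ vanishes at the end points.

Without three-particle operators, $\Phi$ obeys the free Dirac equation in both arguments. In $d$ dimensions this gives

$$ug_v+h+\frac u4g'=\bar ug_v-h-\frac{\bar u}4g'=\frac{d-3}4\,g .\tag{20}$$

Therefore

$$g_v=\frac{1-2\varepsilon}2g-\frac\xi4g',\qquad \phi_\parallel\equiv g_v+h'=-\frac{u\bar u}2g''+\frac\varepsilon2\,\xi g' .\tag{21}$$

We match on massless on-shell quarks. Loop corrections to the operator matrix elements are then scaleless, and the diagrams give bare coefficient functions acting on bare amplitudes. There are three types besides the self-energies. Below, $\psi\propto e^{ip\cdot y}$ is the quark field, with $\hat p\psi=0$.

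**(i) Exchange between quark 1 and the Wilson line.** Let the gluon end at $x_2+zx$, and combine the two propagators with a parameter $\beta$. Then

$$\begin{aligned}
\delta\psi(x_2)&=-\kappa\int_0^1dz\,d\beta\,z^{2\varepsilon}\left(\frac{2\varepsilon}z-2i\bar\beta\,p\cdot x\right)e^{i\beta z\,p\cdot x}\,\psi(x_2)\\
&=-\kappa\psi(x_2)+\kappa\,\frac{2(1-\varepsilon)}{1-2\varepsilon}\int_0^1d\alpha\,(\alpha^{2\varepsilon-1}-1)\left[\psi(x_2+\alpha x)-\psi(x_2)\right].
\end{aligned}\tag{22}$$

In Eq. (19), the shift of the argument replaces $g(u)$ by $g(u/\bar\alpha)$. Adding the mirror diagram produces $\Delta_\alpha g$.

**(ii) Exchange between quark 1 and the spectator.** For spectator momentum $k$ and $l=k-\beta p$, the one-loop vertex acting on $\psi$ is

$$N_0\int_0^1\frac{d\beta}{(l^2)^\varepsilon}\left[(1-2\varepsilon)\gamma_j+2\varepsilon\frac{l_j\hat l}{l^2}-4\bar\beta\,\frac{(p\cdot l)\gamma_j-p_j\hat l}{l^2}\right].\tag{23}$$

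We integrate the $p\cdot l$ term by parts in $\beta$, multiply by $S(k)$, and use

$$\frac1{k^2(l^2)^\varepsilon}=\varepsilon\int_0^1\frac{z^{\varepsilon-1}\,dz}{[(k-z\beta p)^2]^{1+\varepsilon}} .$$

The Fourier transform of the $l_j$ term vanishes because $x_j=0$. With Eq. (18) and $\hat p\gamma_j\psi=2p_j\psi$, the remaining terms give

$$\begin{aligned}
\delta(S\gamma_j\psi)={}&-\kappa(1-2\varepsilon)S\gamma_j\psi(x_2)\\
&+\kappa\,\frac{2-\varepsilon+2\varepsilon^2}{1-\varepsilon}\,S\gamma_j\int_0^1d\alpha\,(\alpha^{\varepsilon-1}-1)\left[\psi(x_2+\alpha x)-\psi(x_2)\right]\\
&+a\,s\,x^2\int_0^1d\alpha\,(\bar\alpha+2\ln\alpha)\,(\partial_j\psi)(x_2+\alpha x).
\end{aligned}\tag{24}$$

In the last line, the antisymmetric trace replaces $g$ by $-2(ug_v+h)=\frac12(ug'-g)$. Together with the mirror diagram, this line gives $aRg$.

**(iii) Exchange between the two legs of line 1.** With Feynman parameters $\alpha+\beta\le1$,

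$$\delta\Phi=2g_s^2\,\hat\partial_2\left[G_3(x)\int d\alpha\,d\beta\ \gamma_\mu\Phi(x_1-\beta x,\,x_2+\alpha x)\gamma_\mu\right]\overleftarrow{\hat\partial}_1 .\tag{25}$$

The integral has the form (19), with $g_v$ replaced by $A=(2-d)Kg_v$ and $g$ by $C=\frac12(6-d)(u^2I_2+\bar u^2\bar I_2)$. The derivatives act on the coefficient of $E_u$ as $\partial_2=iuq-\partial_x$ and $\partial_1=i\bar uq+\partial_x$.

For any vectors $p$ and $k$, the three-gamma part of $\hat pT\hat k$ is $p\wedge\iota_kT+k\wedge\iota_pT-(p\cdot k)T$, where $\iota$ denotes contraction. The contributions to $\delta g/\kappa$ are then:

- $-2A$ from the one-gamma part;
- $-\frac12(\xi C)'$ from the three-gamma part with one $\partial_x$;
- $3C$ from the three-gamma part with two.

Integration by parts gives $K(\xi g')=-Ng$, and direct differentiation gives $4C-\xi C'=(6-d)Ng$. Using Eq. (21), we obtain

$$\delta g=2\kappa\left[(1-\varepsilon)(1-2\varepsilon)K+N\right]g .\tag{26}$$

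**Sum and renormalization.** Diagram (iii) belongs to both pairs that contain line 1. Including the self-energies, the bare corrections are

$$\begin{aligned}
\delta_{1Q}&=\kappa(\mathcal H-3)+a\,(4-2U-4W+6K),\\
\delta_{12}&=\kappa\mathcal H+a\,(-4-U-2W+6K+R),\\
\delta_{2Q}&=-3\kappa+a\left(8+\tfrac{4\pi^2}3\right).
\end{aligned}\tag{27}$$

The pole in $-6C_B\kappa$ is removed by the known factor $1+3aC_B/\varepsilon$ for each current [8]. The remaining pole, in $C_F\kappa\mathcal H$, is removed by $g_{\rm bare}=(1+aC_F\mathcal H/\varepsilon)\,g_R$. This is the required renormalization, since $K$ and $\mathcal H$ are both diagonal in the Gegenbauer basis. Thus all poles cancel for every $\phi_\parallel$.

The $O(\varepsilon)$ term in Eq. (21) leaves a finite remainder. Renormalizing both sides of that equation gives

$$\phi_\parallel=-\frac{u\bar u}2g_R''+aC_F\left[\tfrac12\xi\partial_u,\mathcal H\right]g_R .\tag{28}$$

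The two commutators needed are

$$[\xi\partial_u,U+N]g=\frac g{u\bar u}-I_2-\bar I_2,\qquad [\xi\partial_u,K]g=\xi(I_1-\bar I_1)+Ng .$$

Their sum is $Yg$. The inverse of $-\frac12u\bar u\,\partial_u^2$ is $2K$, so $g_R=(1-4aC_BKY)\,2K\phi_\parallel$. Combining this with Eqs. (7) and (27) gives Eq. (11).

For Eq. (13), we write $g=\frac32p_0-\frac38a_2^\parallel(p_0-5p_1)$, with $p_0=1-\xi^2$ and $p_1=\xi^2p_0$. The eigenvalues of $\mathcal H$ on $p_0$ and $p_0-5p_1$ are $0$ and $-\frac{25}6$. The substitution $\alpha=\xi/(1+\xi)$ gives the following values at $u=\frac12$, from which $b_0$ and $b_2$ follow.

| | $U$ | $W$ | $K$ | $R$ | $KY$ |
|---|---|---|---|---|---|
| $p_0$ | $2-4\ln2$ | $4\ln2-\frac{\pi^2}6$ | $\frac12$ | $4\ln2$ | $2\ln2-2\ln^22$ |
| $p_1$ | $3-4\ln2$ | $\frac43(\ln2-1)$ | $\frac1{12}$ | $\frac43\ln2-\frac{13}{12}$ | $\frac{26}3\ln2-5-2\ln^22$ |

### Appendix B: The photon

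We choose $\eta\cdot x=0$. For unit charge and $w=y-y'$, the term of the quark propagator linear in the photon field is

$$S^{(1)}(y,y')=\int_0^1dv\,e^{iq\cdot(vy+\bar vy')}\left[i(\eta\cdot w)S(w)+\tfrac12D(w)\left(v\,\hat q\hat\eta\hat w+\bar v\,\hat w\hat q\hat\eta\right)\right].\tag{29}$$

For $y=x_2$ and $y'=x_1$, its three-gamma part is $-\frac12DT\int du\,E_u$. All corrections below are relative to this flat distribution in $u$.

**(i) Both gluon ends on line 1.** Let the quark momenta be $k$ and $p=k+q$, and set $l=k+\beta q$ and $f(\beta)=(l^2)^{-\varepsilon}$. Terms of the vertex correction proportional to $\hat k$ or $\hat q$ give no three-gamma structure. The others are

$$N_0\int_0^1d\beta\left\{\left[f+(2\beta-1)f'\right]\hat\eta+\frac{2\varepsilon(1+\varepsilon)}{1-\varepsilon}\,\frac f{l^2}\ q\wedge\eta\wedge k\right\}.\tag{30}$$

On integrating by parts, the boundary terms cancel the two self-energies. The tree-level integrand is then multiplied by

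$$N_0\int_0^1d\beta\,f\left[-1+\varepsilon\,\frac{p^2+k^2}{l^2}+O(\varepsilon^2)\right].$$

With $l_u=k+\bar uq$, Feynman parameters give

$$\int_0^1\frac{f\,d\beta}{p^2k^2}=\int_0^1du\,\frac{1+\varepsilon(2+\ln u\bar u)+O(\varepsilon^2)}{(l_u^2)^{2+\varepsilon}},\qquad \int_0^1d\beta\,\frac{p^2+k^2}{p^2k^2l^2}=-\int_0^1du\,\frac{\ln u\bar u}{(l_u^2)^2}.$$

After the Fourier transform, Eq. (18) gives the correction

$$\kappa-2a\,(1+\ln u\bar u).\tag{31}$$

**(ii) Exchange between line 1 and the Wilson line.** Set $x_2=0$ and $|x|=1$. One of the two mirror diagrams is

$$-g_s^2\int_0^1dz\int d^dy\ S(-y)\,\hat x\,D(y-zx)\,S^{(1)}(y,x).\tag{32}$$

The first term of Eq. (29) has no three-gamma part here, because $y$, $x$ and $w=y-x$ are coplanar. Take axis 0 along $x$, axis 1 along the transverse part of $q$, and axis 2 along $\eta$. Projection on $T$ gives the relative correction

$$-\frac{g_s^2}{D(x)}\int dz\,dv\,d^dy\ s(y)\,D(y-zx)\,D(w)\ \mathcal N\,e^{iq\cdot(vy+\bar vx)},$$

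$$\mathcal N=y_0w_0-y_\perp^2+2v(y_1^2+y_2^2)+\frac{q_0}{q_1}\,y_1\left[(2v-1)w_0-y_0\right].\tag{33}$$

We give the three propagators the Schwinger parameters $\Lambda\alpha_0$, $\Lambda\alpha$ and $\Lambda\alpha_1$, with $\alpha_0+\alpha+\alpha_1=1$. Define $t=\alpha z+\alpha_1$ and $\Omega=t\bar t-\alpha z\bar z$. The Gaussian integral over $y$ produces $e^{-\Lambda\Omega}E_{v\bar t}$ and replaces $\mathcal N$ by

$$-t\bar t+\frac1{2\Lambda}\left(2-d+4v+2v^2\partial_v\right).$$

The last two terms form a total derivative in $v$. Integrating over $\Lambda$, we get

$$\begin{aligned}
\frac{-2\varepsilon\kappa}{\Gamma^2(1-\varepsilon)}\int dz\,dv\,d\alpha\,d\alpha_1\,\frac{\alpha_0}{(\alpha_0\alpha\alpha_1)^\varepsilon}\Bigg\{&\frac{\Gamma(2-2\varepsilon)\,t\bar t}{\Omega^{2-2\varepsilon}}E_{v\bar t}\\
&+\frac{\Gamma(1-2\varepsilon)}{\Omega^{1-2\varepsilon}}\left[(1-\varepsilon)E_{v\bar t}-E_{\bar t}\right]\Bigg\}.
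\end{aligned}\tag{34}$$

At fixed $t>0$ the integrals converge for $\varepsilon=0$. In the variables $\beta=\alpha z\in[0,t]$ and $\beta'=\alpha\bar z\in[0,\bar t]$, the measure is $d\beta\,d\beta'/(\beta+\beta')$, while $\alpha_0=\bar t-\beta'$ and $\Omega=t\bar t-\beta\beta'/(\beta+\beta')$. The $\beta$ integral is elementary, and the $\beta'$ integral reduces to

$$J(t)=\int_0^1\frac{d\rho}{t-\rho}\ln\frac{t\bar\rho}{\bar t\rho}=\frac12\left(\pi^2+\ln^2\frac t{\bar t}\right)$$

and its derivative. The results are

$$k_2(t)\equiv\int\frac{\alpha_0}\Omega=\bar t\ln\frac t{\bar t}+\bar t^{\,2}J,\qquad k_1(t)\equiv t\bar t\int\frac{\alpha_0}{\Omega^2}=\bar t\left(J+\frac1t\right)-k_2 .\tag{35}$$

The only divergence is the $1/t$ term. It comes from the region $z\sim t$, $\alpha_1\sim t^2$, where $\Omega\simeq\alpha_1+t^2\bar\alpha/\alpha$. Integrating over $\alpha_1$ and $\alpha$ in this region at finite $\varepsilon$ replaces $1/t$ by $\Gamma^2(1-\varepsilon)\,t^{2\varepsilon-1}/(1-2\varepsilon)$. The coefficient of $E_u$ in Eq. (34) is therefore

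$$-\kappa+2a\left[1+\ln\bar u+\int_0^{\bar u}J\,dt-k_2(\bar u)\right].\tag{36}$$

We add the mirror diagram, Eq. (31) and the Wilson line self-energy. Since $\int_0^1J\,dt=2\pi^2/3$,

$$\delta_{1Q}=-3\kappa+a\left[6+\frac{4\pi^2}3+2\xi\ell-(u^2+\bar u^2)(\pi^2+\ell^2)\right].\tag{37}$$

The same class of diagrams occurs at finite $m_Q$ in the meson calculation of Ref. [10].

**(iii) The two light lines.** This pair forms a three-point function of conserved nonsinglet vector currents. At order $\alpha_s$ it is conformally invariant, because coupling renormalization does not yet enter. Conformal invariance and current conservation allow exactly two structures antisymmetric in flavor, realized by free fermions and by free scalars [14]. The flavor symmetric part vanishes by charge conjugation.

We normalize both structures to the same two-point function. The Ward identity then fixes the sum of their coefficients,

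$$\langle JJJ\rangle=(1+3a)\left[(1-\theta)\langle JJJ\rangle_{\rm fermion}+\theta\,\langle JJJ\rangle_{\rm scalar}\right].\tag{38}$$

For transverse indices, the product of two currents is $\bar\psi\gamma_iS\gamma_j\psi$ for fermions and $-(s\,\delta_{ij}+D\,\partial_{1i}\partial_{2j})\,\varphi^*(x_1)\varphi(x_2)$ for scalars. The coefficient of $-s\,\delta_{ij}\,x\cdot J$ in its short distance expansion is $1$ for fermions and $\frac12$ for scalars.

In QCD this coefficient follows from the self-energy and Eqs. (24) and (25) for constant fields:

$$1+\kappa\left[1-2(1-2\varepsilon)+(1-\varepsilon)(1-2\varepsilon)\right]=1-a .\tag{39}$$

Hence $\theta=2a$.

In the photon field, the scalar propagator is $D\,[1-i(\eta\cdot x)\int du\,E_u]$. We differentiate it before setting $\eta\cdot x=0$. The ratio of the antisymmetric part to the vacuum correlator is $-\frac18\tau^2F_{ij}\int du\,E_u$ for scalars, and Eq. (29) gives twice this for fermions. Thus $1+\delta_{12}=(1+3a)(1-\theta/2)$, or

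$$\delta_{12}=2a\qquad\text{for all }u.\tag{40}$$

Equations (7), (8), (37) and (40) give Eq. (10), after the same current renormalization as in Appendix A.

### Appendix C: Checks of the finite terms

**The photon.** For a constant field, the two diagrams (32) differ from the corresponding vacuum diagram by a convergent four-dimensional integral. Let $\vartheta_1,\vartheta_2,\vartheta$ be the angles of the triangle $(0,x,y)$ at these three points. The difference is

$$\frac{16a}\pi\int d\vartheta_1\,d\vartheta_2\ \vartheta\left[\cos\vartheta\cos(\vartheta_1-\vartheta_2)-\tfrac23\sin^2\vartheta_1\right]=-a\left(\frac83+\frac{8\pi^2}9\right).$$

By Eq. (8), the vacuum diagram is $-2\kappa+a(4+4\pi^2/3)$. The sum agrees with the integral over $u$ of Eq. (36) and its mirror image.

**The mesons.** With $\sigma=u\ln u+\bar u\ln\bar u$, the operators act on $u\bar u$ as

$$U\to\sigma+2u\bar u,\qquad W\to u\bar u\left(\frac{\ell^2}2-\frac{\pi^2}6\right)-\sigma,\qquad K\to\frac{u\bar u}2,$$

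$$R\to-\sigma,\qquad Y\to\frac32+\bar u\ln u+u\ln\bar u .$$

Equation (27) then gives

$$\delta_{12}\,(u\bar u)=-a\,u\bar u\left(3+\ell^2-\frac{\pi^2}3\right).\tag{41}$$

Now replace the meson by the state created by a conserved vector current. Both structures in Eq. (38) give the shape $u\bar u$, in the ratio $1:\frac12$. Conformal symmetry therefore requires the result $6u\bar u(1-a)$ for the pair (12).

At fixed coupling, this state has $\phi_\parallel=6u\bar u[1+a(\ell^2+2-\pi^2/3)]$ [22]. It also has a three-particle component of order $a$. Contracting the gluon field in the Dirac equation with the quark adds $-6a\,r'(u)$ to the right side of the first relation (20), and its mirror image to the second, where

$$r(u)=\int_u^1dv\,v\bar v\left[\frac{1-\alpha^2}2+\alpha\ln\alpha\right]_{\alpha=1-u/v},\qquad r''=\sigma+\frac12 .$$

Gluon emission from the spectator is proportional to $r'(u)+r'(\bar u)=0$. Equation (28) acquires the term $-6a\,r''$. Since $Y(u\bar u)-r''=1-\xi\ell$, its solution is $g_R=\phi_\parallel$. Adding Eq. (41) gives $6u\bar u(1-a)$, as required. This tests the full $u$ dependence of $\delta_{12}$ and of the finite term in Eq. (28).
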